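\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin = 2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\conv}{conv}
\newcommand{\St}{\mathcal{S}t}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\H}{\mathcal{H}^1}

\title{A short proof of the universal regularity of Steiner trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\St$ be a Steiner tree of finite length for a compact set $\A \subset \mathbb{R}^d$, $d>2$. Cherkashin, Prozorov and Teplitskaya proved that
\[
\frac{\H(\St \cap B_{\rho s}(x))}{s} \leq \left( \frac{144d}{1-\rho} \right)^{d-2}
\]
whenever $B_s(x)$ misses $\A$ and $0<\rho<1$. We derive this bound, with a smaller constant, directly from the definition of a Steiner tree. The proof uses no regularity theory, no coarea inequality and no differential inequality, and it works for every norm on $\mathbb{R}^d$.

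As a supplement, we show that in the Euclidean case the optimal exponent of $1/(1-\rho)$ is $(d-2)/2$.
\end{abstract}

\textbf{MSC 2020:} 49Q20, 05C63.

\section{Introduction}

The Steiner problem asks for the shortest network joining a prescribed set of terminals. We consider the version in which there may be infinitely many terminals.

\begin{problem}[General Steiner problem] \label{pr:general}
Given a nonempty compact set $\A \subset \mathbb{R}^d$, minimize the length $\H(S)$ among all $S \subset \mathbb{R}^d$ for which $S \cup \A$ is connected.
\end{problem}

As in~\cite{CPT}, a closed minimizer $\St$ is called a \emph{Steiner set}, and a connected Steiner set is called a \emph{Steiner tree}. This note is about how much length $\St$ can have in a region free of terminals. Related density questions, suggested by David, are listed in~\cite[Section~2.3]{T}.

\subsection{Notation}

Length always means the one-dimensional Hausdorff measure $\H$. The open ball with center $x$ and radius $r$ is $B_r(x)$, or just $B_r$ when $x$ is the origin $o$. Throughout, $d>2$ and
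\[
n := d-2 \geq 1.
\]

\subsection{Contribution}

Our aim is a short proof of the following result. The rightmost bound is the main theorem of~\cite{CPT}; the middle one is what our argument gives.

\begin{theorem}[cf. Cherkashin--Prozorov--Teplitskaya, 2026~{\cite[Theorem~2]{CPT}}] \label{th:main}
Let $\St$ be a Steiner set of finite length for $\A \subset \mathbb{R}^d$, $d>2$, and let $B_s(x)$ be a ball disjoint from $\A$. Then for all $\rho \in (0,1)$
\[
\frac{\H(\St \cap B_{\rho s}(x))}{s} \leq 8d \left( \frac{6(d-2)}{1-\rho} \right)^{d-2} \leq \left( \frac{144d}{1-\rho} \right)^{d-2}.
\]
\end{theorem}

The only earlier proof we know is the one in~\cite{CPT}. It starts from the regularity theorem of Paolini and Stepanov~\cite{PS13}, by which $\St$ crosses each smaller concentric sphere at a finite number $t$ of points. On a sphere of radius $r$ these points are joined by a set of length at most $12\,r\,t^{(d-2)/(d-1)}$; this takes a net on the sphere, the B\"or\"oczky--Wintsche estimate for spherical caps, an optimization of the mesh and a numerical check. The coarea inequality then gives a nonlinear integral inequality, which is compared with a differential equation whose solution blows up. Reconnection and slicing were used before for other one-dimensional problems, see~\cite{PS04} and~\cite[Section~7]{CDM}.

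From these works we keep the idea of erasing the set inside a ball and reconnecting the rest through a net. The remaining steps are replaced by one observation. Only the pieces that contain terminals have to be reconnected, and each of them crosses the collar of width $\delta$ around the ball. If the mesh of the net is \emph{the same} $\delta$, then attaching a piece to the net costs no more than its own length in the collar. For the length $L(r)$ inside the ball of radius $r$ this gives
\[
2L(r) \leq L(r+\delta) + (\text{length of the net}),
\]
and the theorem follows on taking a weighted supremum. This last step is the standard absorption argument that accompanies hole-filling inequalities in elliptic regularity, cf.~\cite{W,Si}.

The next two statements are supplements. Unlike Theorem~\ref{th:main}, they rely on the known local structure of $\St$. First we recover the density estimate of~\cite{CPT}.

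\begin{corollary}[{\cite[Corollary~2]{CPT}}] \label{cor:main}
In the setting of Theorem~\ref{th:main}, $\St \cap B_{\rho s}(x)$ is a union of no more than $\left( 144d/(1-\rho) \right)^{d-1}$ segments.
\end{corollary}

Second, it is asked in~\cite[Section~5]{CPT} how the best length bound depends on $1-\rho$. Adding Maxwell's formula to our argument answers this.

\begin{theorem} \label{th:sharp}
In the setting of Theorem~\ref{th:main},
\[
\frac{\H(\St \cap B_{\rho s}(x))}{s} \leq 32d \left( \frac{96(d-2)}{1-\rho^2} \right)^{(d-2)/2}.
\]
Conversely, for every $\rho$ close enough to $1$ there is a Steiner tree with finitely many terminals, all on $\partial B_1$, whose length in $B_\rho$ is at least $c_d (1-\rho^2)^{-(d-2)/2}$. Here $c_d>0$ depends only on $d$.
\end{theorem}

\paragraph{Structure of the paper.} Section~\ref{sec:classics} proves two elementary lemmas and Section~\ref{sec:regularity} deduces Theorem~\ref{th:main} from them. The supplements are treated in Section~\ref{sec:supplements}, and two questions are left in Section~\ref{sec:open}.

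\section{Classical results} \label{sec:classics}

Nothing in this section is new; proofs are included so that the whole argument is on the page.

\subsection{Connected sets and spheres}

If $a<b$ and a connected set $C$ has a point in $\overline{B_a}$ and a point outside $B_b$, then
\begin{equation} \label{eq:cross}
\H\bigl(C \cap (B_b \setminus B_a)\bigr) \geq b-a,
\end{equation}
because the $1$-Lipschitz function $y \mapsto |y|$ maps this intersection onto $[a,b)$.

The following lemma is obvious for path-connected sets. In general it is a case of Janiszewski's boundary bumping theorem, see~\cite[Chapter~V]{N}.

\begin{lemma} \label{lm:bump}
If a compact connected set $K$ meets $B_r$, then every connected component of $K \setminus B_r$ meets $\partial B_r$.
\end{lemma}

\begin{proof}
Let $a \in K \setminus B_r$. As $K$ is connected, for every $j$ some finite sequence in $K$ with steps shorter than $1/j$ leads from $a$ into $B_r$. Let $F_j$ be the set of its terms preceding the first term in $B_r$. By compactness, a subsequence of $(F_j)$ converges in the Hausdorff metric to a compact set $F \subset K \setminus B_r$, which contains $a$ and meets $\partial B_r$. It is connected, since steps tending to zero cannot jump the gap between two disjoint compact parts of $F$.
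\end{proof}

\subsection{Connecting points on a sphere}

This is the usual net construction (compare the proof of~\cite[Theorem~3]{CPT}), with the mesh left free.

\begin{lemma} \label{lm:net}
Let $r,\delta>0$ and $r+\delta \leq 1$. Any $m$ points of $\partial B_r$ lie in a connected set of length at most
\[
m\delta + 4d\,(2/\delta)^{n}.
\]
\end{lemma}

\begin{proof}
Mark a point of $\partial B_r$. As long as some point of the sphere is at distance exactly $\delta$ from the set of marked points, mark it and join it to a nearest earlier point by a segment. The open balls of radius $\delta/2$ about the marked points are disjoint and lie in a shell $B_b \setminus B_a$ with $0 \leq a<b \leq 1$ and $b-a \leq \delta$. Comparing volumes, their number $k$ satisfies
\[
k\,(\delta/2)^d \leq b^d-a^d \leq d\delta .
\]
So the process stops, and it produces a connected set of length at most $k\delta \leq 4d\,(2/\delta)^n$. The distance to the marked set now omits the value $\delta$ on the connected sphere, so it is less than $\delta$ everywhere on it. Join each of the $m$ given points to a nearest marked point.
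\end{proof}

\section{Regularity} \label{sec:regularity}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $B_s(x)=B_1$. Put $L(r) = \H(\St \cap B_r)$ and $K = \St \cup \A$. The set $K$ is closed and connected. It has finite length outside a ball containing $\A$, so it is bounded by~\eqref{eq:cross}. We claim that for all $r,\delta>0$ with $r+\delta \leq 1$
\begin{equation} \label{eq:key}
2L(r) \leq L(r+\delta) + 4d\,(2/\delta)^{n}.
\end{equation}

Assume that $K$ meets $B_r$, since otherwise $L(r)=0$. Consider the components of $K \setminus B_r$ that contain a point of $\A$. Each has a point outside $B_1$ and, by Lemma~\ref{lm:bump}, a point on $\partial B_r$. By~\eqref{eq:cross}, each has length at least $\delta$ in the collar $B_{r+\delta} \setminus B_r$, where $K$ coincides with $\St$. These components are closed and disjoint, so there are finitely many of them, say $C_1,\dots,C_m$, and
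\[
m\delta \leq L(r+\delta)-L(r).
\]
Pick a point in each $C_i \cap \partial B_r$ and let $Y$ be a connected set containing these points. For
\[
S = Y \cup \bigl(\St \cap (C_1 \cup \dots \cup C_m)\bigr)
\]
the set $S \cup \A = Y \cup C_1 \cup \dots \cup C_m$ is connected. Hence $\H(\St) \leq \H(S) \leq \H(Y)+\H(\St)-L(r)$, that is,
\begin{equation} \label{eq:compare}
L(r) \leq \H(Y).
\end{equation}
Taking $Y$ from Lemma~\ref{lm:net} we get $L(r) \leq L(r+\delta)-L(r)+4d\,(2/\delta)^n$, which is~\eqref{eq:key}.

Now let
\[
M = \sup_{0<r<1} (1-r)^n L(r) \leq \H(\St) < \infty .
\]
Given $r \in (0,1)$, take $\delta = \frac{1-r}{3n}$. Bernoulli's inequality gives $(1-r-\delta)^n \geq \frac23 (1-r)^n$, so multiplying~\eqref{eq:key} by $(1-r)^n$ and taking the supremum over $r$ yields
\[
2M \leq \tfrac32 M + 4d\,(6n)^n .
\]
Thus $M \leq 8d\,(6n)^n$, which is the first inequality of the theorem. The second follows from $8d \leq 24n \leq 24^n$.
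\end{proof}

\begin{remark} \label{rm:norm}
The inner product was never used. Theorem~\ref{th:main} therefore holds with the same proof and constants for any norm on $\mathbb{R}^d$, if balls and $\H$ are taken with respect to that norm.
\end{remark}

\section{Supplements in the Euclidean case} \label{sec:supplements}

\subsection{Local structure and the number of segments}

Only in this section do we use the following known description, see also~\cite[Subsections~1.2 and~1.4]{CPT}.

\begin{theorem}[Paolini--Stepanov~\cite{PS13}, Gilbert--Pollak~\cite{GP}] \label{th:structure}
A Steiner set $\St$ of finite length has no loops. Near any point $y \in \St \setminus \A$ it is either a segment with $y$ in its interior or three segments leaving $y$ at mutual angles $2\pi/3$. A set $\A$ of $N \geq 2$ points has a Steiner tree made of at most $2N-3$ segments lying in $\conv \A$.
\end{theorem}

Keep the notation of Section~\ref{sec:regularity}. By Theorem~\ref{th:structure} and compactness, $\St \cap \overline{B_R}$ is a finite union of segments for each $R<1$. So for almost every $r \in (0,1)$ the sphere $\partial B_r$ avoids the branching points and is tangent to no edge. For such $r$ the set $\St \cap \overline{B_r}$ is a finite forest. Its leaves $p_1,\dots,p_t$ are the points of $\St \cap \partial B_r$, and its other vertices have degree $3$. Let $e_i$ be the outward unit direction of the edge at $p_i$ and put $\gamma_i = \langle p_i,e_i \rangle \in (0,r]$. Then
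\begin{equation} \label{eq:maxwell}
L(r) = \sum_{i=1}^t \gamma_i, \qquad L'(r) = \sum_{i=1}^t \frac{r}{\gamma_i} .
\end{equation}
The first identity is Maxwell's formula~\cite{GP}. To get it, write the length of an edge from $a$ to $b$ with unit direction $e$ as $\langle b,e \rangle + \langle a,-e \rangle$ and sum over the edges; the three terms at each branching point cancel. The second holds because $|p_i+\tau e_i|$ has derivative $\gamma_i/r$ at $\tau=0$. The same two identities underlie the monotonicity formula for stationary networks~\cite{AA}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
As in~\cite{CPT}, we look for a sphere with few crossings. Put $\delta = \frac{1-\rho}{3n}$. Since $L$ is nondecreasing, there is $r \in (\rho,\rho+\delta)$ as above with $L'(r) \leq L(\rho+\delta)/\delta$. By~\eqref{eq:maxwell} and $M \leq (144n)^n$,
\[
t \leq L'(r) \leq \frac{3n}{1-\rho} \cdot \frac32 \left( \frac{144n}{1-\rho} \right)^n \leq \frac12 \left( \frac{144d}{1-\rho} \right)^{d-1}.
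\]
The forest $\St \cap \overline{B_r}$ has at most $2t$ edges, and each meets $B_\rho$ in at most one segment.
\end{proof}

\subsection{Lower bound}

We adapt the hypercube estimate of~\cite[Lemma~7]{CPT} to a fine net.

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:sharp}]
Suppose that $\lambda := 16\sqrt{1-\rho^2} \leq 1$. Let $\A$ be an inclusion-maximal subset of $\partial B_1$ with mutual distances at least $\lambda$, and let $N \geq 2$ be its size. The balls $B_\lambda(a)$, $a \in \A$, cover the sphere, so $N \geq c\lambda^{1-d}$ with $c=c(d)>0$. Take the Steiner tree $\St \subset \overline{B_1}$ from Theorem~\ref{th:structure}. By~\eqref{eq:cross} it has length at least $\lambda/2$ in each of the disjoint balls $B_{\lambda/2}(a)$.

A line at distance $u \leq 1$ from $o$ meets $\overline{B_1} \setminus B_\rho$ in a set of length
\[
2\sqrt{1-u^2}-2\sqrt{\max(\rho^2-u^2,0)} \leq 2\sqrt{1-\rho^2} = \lambda/8 .
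\]
As $\St$ has fewer than $2N$ segments,
\[
\H(\St \cap B_\rho) \geq N \cdot \frac{\lambda}{2} - 2N \cdot \frac{\lambda}{8} = \frac{N\lambda}{4} \geq \frac{c}{4}\,\lambda^{2-d}. \qedhere
\]
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:sharp}]
Let $r$ be as in~\eqref{eq:maxwell} and $0<\delta \leq 1$. Lemma~\ref{lm:net} for $r/2$ and $\delta/2$, dilated by the factor $2$, gives a connected set $Y \supset \{p_1,\dots,p_t\}$ of length at most $t\delta+8d\,(4/\delta)^n$. By~\eqref{eq:compare} this also bounds $L(r)$. Summing the inequalities $2\delta \leq \gamma_i+\delta^2/\gamma_i$ and using~\eqref{eq:maxwell}, we find $2t\delta \leq L(r)+\delta^2L'(r)/r$. Hence
\[
L(r) \leq \delta^2 L'(r)/r + 16d\,(4/\delta)^n .
\]
For the nondecreasing function $\Lambda(v)=L(\sqrt v)$ this reads $\Lambda \leq 2\delta^2\Lambda'+16d\,(4/\delta)^n$ almost everywhere on $(0,1)$.

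Given $v \in (0,1)$, put $h=\frac{1-v}{3n}$ and $\delta=\sqrt{h/2}$. Averaging over $[v,v+h]$ we obtain
\[
2\Lambda(v) \leq \Lambda(v+h)+16d\,(32/h)^{n/2}.
\]
This has the form~\eqref{eq:key} with exponent $n/2$. As in Section~\ref{sec:regularity}, the finite number $M' = \sup_{0<v<1}(1-v)^{n/2}\Lambda(v)$ satisfies $2M' \leq \frac32 M'+16d\,(96n)^{n/2}$. So $M' \leq 32d\,(96n)^{n/2}$, and it remains to take $v=\rho^2$.
\end{proof}

\section{Open questions} \label{sec:open}

Theorem~\ref{th:sharp} does not settle the other half of the question in~\cite{CPT}, the dependence on the dimension. Is there an absolute constant $C$ such that the bound $\left( C/(1-\rho) \right)^{(d-2)/2}$ holds for all $d>2$?

By Remark~\ref{rm:norm}, the optimal exponent of $1/(1-\rho)$ is at most $d-2$ for every norm, and for the Euclidean norm it equals $(d-2)/2$. How does it depend on the shape of the unit ball?

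\end{document}
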